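\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,esint}
\newcommand*\Pcal{\mathcal P}
\newcommand*\Rbb{\mathbb R}
\newcommand*\NX{{N^1\!X}}
\newcommand*\dd{\mathrm d}
\newcommand*\fm{\mathrm{fin}}
\newcommand*\loc{\mathrm{loc}}
\newcommand*\cdbl{c_{\mathrm{dbl}}}
\newcommand*\cPI{c_{\mathrm{PI}}}
\newcommand*\emb{\hookrightarrow}
\newcommand*\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\renewcommand*{\theenumi}{\alph{enumi}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Mal\'y proved that Lipschitz functions are dense in a Newtonian space over a
doubling $p$-Poincar\'e space if the base function lattice has absolutely
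continuous quasi-norm and a maximal operator obeys a weak type estimate. We give
a short proof that quotes only the Lebesgue differentiation theorem and uses no
theory of Newtonian spaces. The weak estimate is needed only along a sequence of
levels. For rearrangement-invariant spaces, an elementary choice of these levels
replaces the study of boundedness of the maximal operator. It recovers Mal\'y's
sufficient conditions and applies to spaces that his theorem does not cover.
\end{abstract}

\title[Density of Lipschitz functions in Newtonian spaces]{A short proof of the
density of Lipschitz functions\\ in Newtonian spaces based on function lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:intro}

The Newtonian space $\NX$ over a metric measure space $\Pcal$ consists of the
functions that lie in a function lattice $X$ together with one of their upper
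gradients. If the measure is doubling and $\Pcal$ supports a $p$-Poincar\'e
inequality, then Lipschitz functions are dense in $N^1L^p$. This is due to
Shanmugalingam~\cite{Sha}; see also Cheeger~\cite[Theorem~4.24]{Che} and the
monographs \cite[Theorem~5.1]{BjoBjo} and \cite[Theorem~8.2.1]{HKST}. Orlicz and
Lorentz versions were obtained by Tuominen~\cite{Tuo} and by Costea and
Miranda~\cite{CosMir}.

Mal\'y~\cite[Theorem~4.6]{Mal} proved density for every quasi-Banach function
lattice $X$ with absolutely continuous quasi-norm such that
$\|\sigma\chi_{\{M_pg>\sigma\}}\|_X\to0$ as $\sigma\to\infty$ for all $g\in X$,
where $M_p$ is the Hardy--Littlewood operator with exponent $p$. He deduced a list
of sufficient conditions for rearrangement-invariant (r.i.) spaces. Later,
Mocanu~\cite{Moc} gave a simple proof for r.i.\ spaces under different
hypotheses, namely a Poincar\'e inequality formulated in the norm of $X$ and a
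lower estimate involving the fundamental function. Eriksson-Bique~\cite{Eri}
dispensed with doubling and the Poincar\'e inequality for $X=L^p$. His theorem
requires $\Pcal$ to be complete and gives density in energy rather than in norm.

Our aim is to prove Mal\'y's theorem directly from the definitions. The original
proof has four stages: approximation by bounded functions, then density theorems
in terms of Haj\l asz gradients, of sharp maximal functions, and finally of
$M_p$. Like the proofs for $L^p$ in \cite{BjoBjo,HKST}, it depends on the
locality of weak upper gradients. It therefore needs the modulus of curve
families, absolute continuity on almost every curve, and minimal weak upper
gradients, which are developed for lattices in the separate papers
\cite{Mal1,Mal2}.

None of these tools is used here. We cut off the function and its gradient at one
and the same level, and write down a genuine upper gradient of the error. The
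whole proof consists of Lemmas~\ref{lem:lip} and~\ref{lem:ug} and one estimate in
Theorem~\ref{thm:main}. It does not use completeness of $X$, and the limit in the
hypothesis may be replaced by a lower limit.

The lower limit leads to a different treatment of r.i.\ spaces. In \cite{Mal},
these are handled through the Herz--Riesz inequality, representation spaces,
Marcinkiewicz and Lorentz spaces, and Boyd's theorem. We use only the weak
$(1,1)$ inequality and choose the level according to the distribution function of
the gradient. It then suffices that the fundamental function satisfies
$\phi(t)\gtrsim t^{1/q}$ near zero for some $q>p$. The conditions on Boyd and
Zippin indices are special cases.

The scheme of Lipschitz truncation is classical, and we claim no novelty for it.
It goes back to Liu~\cite{Liu} and to Acerbi and Fusco~\cite{AceFus}.
Lemma~\ref{lem:lip} combines the telescoping argument of Haj\l asz and
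Koskela~\cite[Theorem~3.2]{HajKos} with McShane's formula~\cite{McS}.
Lemma~\ref{lem:ug} combines the usual cutting of a curve at two times, as in
\cite[Lemma~3.3]{Mal}, with the device of Koskela and MacManus~\cite{KosMac} of
adding a small function whose integral over the exceptional curves is infinite.
Our levels are a one-sided form of P\'olya peaks. Truncation along selected
levels appears, for Sobolev mappings between manifolds, in Haj\l asz, Iwaniec,
J.~Mal\'y and Onninen~\cite{HIMO}.

The paper is organized as follows. Section~\ref{sec:prelim} contains the
definitions and Section~\ref{sec:trunc} the two lemmas. The main theorem is
proved in Section~\ref{sec:main}. Section~\ref{sec:ri} verifies its hypothesis in
r.i.\ spaces, and Section~\ref{sec:concrete} derives the concrete conditions
of~\cite{Mal}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\Pcal=(\Pcal,\dd,\mu)$ is a metric space, not necessarily complete,
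with a Borel regular measure such that $0<\mu(2B)\le\cdbl\,\mu(B)<\infty$ for
every open ball $B$. In particular, every measurable set can be enlarged to a
Borel set by adding a null set. We write $f_B=\fint_Bf\,d\mu$. The notation
$a\lesssim b$ means $a\le Cb$ with $C$ independent of the functions, levels and
other variables in the estimate. For $1\le p<\infty$, let
\[
  M_pg(x)=\sup_{B\ni x}\Bigl(\fint_B|g|^p\,d\mu\Bigr)^{1/p}.
\]
Each set $\{M_pg>\sigma\}$ is a union of balls and hence open.

A \emph{quasi-normed function lattice} $X$ is the set of measurable functions
$f:\Pcal\to[-\infty,\infty]$ with $\|f\|_X<\infty$. Here $\|\cdot\|_X$ is
absolutely homogeneous, vanishes exactly when $f=0$ a.e., and satisfies
\[
  \|f+h\|_X\le c_X(\|f\|_X+\|h\|_X),\qquad
  \|f\|_X\le\|h\|_X\ \text{ if }|f|\le|h|\text{ a.e.}
\]
Members of $X$ are finite a.e. We call $X$ a \emph{quasi-Banach function lattice}
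if also $\|\sum_{k\ge1}f_k\|_X\le\sum_{k\ge1}c_X^k\|f_k\|_X$ for $f_k\ge0$. The
quasi-norm is \emph{absolutely continuous} if $\|f\chi_{E_k}\|_X\to0$ whenever
$f\in X$ and the measurable sets $E_k$ decrease to a null set.

\begin{df}
A Borel function $g:\Pcal\to[0,\infty]$ is an \emph{upper gradient} of
$u:\Pcal\to[-\infty,\infty]$ if
\[
  |u(\gamma(0))-u(\gamma(l))|\le\int_\gamma g\,ds
\]
for every non-constant rectifiable curve $\gamma:[0,l]\to\Pcal$ parametrized by
arc length. The left-hand side is read as $\infty$ if one of its terms is
infinite. The \emph{Newtonian space} $\NX$ consists of the everywhere defined
measurable functions $u$ with
\[
  \|u\|_\NX:=\|u\|_X+\inf\{\|g\|_X: g\text{ is an upper gradient of }u\}<\infty.
\]
\end{df}

Note that $u$ is finite on every curve with $\int_\gamma g\,ds<\infty$. Thus upper
gradients add, and $\NX$ is closed under linear combinations, however
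$\infty-\infty$ is interpreted.

\begin{df}
We call $\Pcal$ a \emph{$p$-Poincar\'e space} if there are $\cPI>0$ and
$\lambda\ge1$ such that
\[
  \fint_B|f-f_B|\,d\mu\le\cPI\diam(B)\Bigl(\fint_{\lambda B}g^p\,d\mu\Bigr)^{1/p}
\]
for all balls $B$, all $f\in L^1_\loc$ and all upper gradients $g$ of $f$.
\end{df}

The only result quoted in Sections~\ref{sec:trunc} and~\ref{sec:main} is the
Lebesgue differentiation theorem \cite[Theorem~1.8]{Hei}: if $f$ is bounded and
measurable, then $f_{B(x,r)}\to f(x)$ as $r\to0$ for a.e.\ $x$.

\section{Approximation by Lipschitz truncations}
\label{sec:trunc}

The first lemma produces the approximating function, and the second one an upper
gradient of the error. Neither involves $X$.

\begin{lem}
\label{lem:lip}
Let $\Pcal$ be a $p$-Poincar\'e space, let $g$ be an upper gradient of a
measurable function $u$, and let $\sigma>0$. Then there is a
$16\cdbl^2\cPI\sigma$-Lipschitz function $w:\Pcal\to[-\sigma,\sigma]$ that equals
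$u$ a.e.\ outside
\[
  E_\sigma=\{|u|>\sigma\}\cup\{M_pg>\sigma\}.
\]
\end{lem}

\begin{proof}
The bounded function $f=\max\{-\sigma,\min\{u,\sigma\}\}$ has $g$ as an upper
gradient. Let $G$ be the set of those $x\notin E_\sigma$ at which
$f_{B(x,r)}\to u(x)$ as $r\to0$. Almost every point outside $E_\sigma$ lies in
$G$. If $x\in G$ and $\dd(x,y)\le r$, then
$B(y,r)\subset B(x,2r)\subset B(y,4r)$. Hence, with $K=4\cdbl^2\cPI\sigma$,
\begin{equation}
\label{eq:step}
  |f_{B(y,r)}-f_{B(x,2r)}|\le\cdbl^2\fint_{B(x,2r)}|f-f_{B(x,2r)}|\,d\mu\le Kr.
\end{equation}
Taking $y=x$ and summing over the radii $r/2,r/4,\dots$ gives
$|u(x)-f_{B(x,r)}|\le Kr$ for all $x\in G$ and $r>0$. So, for $x,y\in G$ and
$r=\dd(x,y)>0$,
\[
  |u(x)-u(y)|\le|u(x)-f_{B(x,2r)}|+|f_{B(x,2r)}-f_{B(y,r)}|+|f_{B(y,r)}-u(y)|
  \le4Kr,
\]
where \eqref{eq:step} controls the middle term. The function
\[
  w(x)=\min\Bigl\{\sigma,\ \inf_{y\in G}\bigl(u(y)+4K\dd(x,y)\bigr)\Bigr\}
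\]
is therefore $4K$-Lipschitz, takes values in $[-\sigma,\sigma]$, and equals $u$
on $G$.
\end{proof}

\begin{lem}
\label{lem:ug}
Let $g$ be an upper gradient of $u$, and let $w$ be an $L$-Lipschitz function that
equals $u$ outside a Borel set $E$. Then $(g+L)\chi_E+\eps g$ is an upper
gradient of $u-w$ for every $\eps>0$.
\end{lem}

\begin{proof}
The function $v=u-w$ has the upper gradient $\rho=g+L$. Consider a curve
$\gamma:[0,l]\to\Pcal$. If $\int_\gamma g\,ds=\infty$, then the term $\eps g$
gives the required inequality. If $\gamma$ lies in $E$, then $\rho\chi_E$ does.
Otherwise, $\rho\circ\gamma$ is integrable and $Z=\{t:\gamma(t)\notin E\}$ is
non-empty. For $t\in Z$ we have $v(\gamma(t))=0$, and so
$|v(\gamma(0))|\le\int_0^t\rho\circ\gamma$. Let $t$ tend to $a=\inf Z$ within
$Z$, and argue likewise at the other end with $b=\sup Z$. This gives
\[
  |v(\gamma(0))|+|v(\gamma(l))|\le\int_0^a\rho\circ\gamma+\int_b^l\rho\circ\gamma
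  \le\int_\gamma\rho\chi_E\,ds,
\]
since $\gamma(t)\in E$ for $t<a$ and for $t>b$.
\end{proof}

\section{The main result in its general form}
\label{sec:main}

With a limit in \eqref{eq:weak} and a quasi-Banach lattice $X$, the following is
\cite[Theorem~4.6]{Mal}.

\begin{thm}
\label{thm:main}
Let $\Pcal$ be a $p$-Poincar\'e space, $1\le p<\infty$, and let $X$ be a
quasi-normed function lattice with absolutely continuous quasi-norm. Suppose that
\begin{equation}
\label{eq:weak}
  \liminf_{\sigma\to\infty}\|\sigma\chi_{\{M_pg>\sigma\}}\|_X=0
\end{equation}
for every $g\in X$. Then bounded Lipschitz functions are dense in $\NX$.
\end{thm}

\begin{proof}
Let $u\in\NX$ have an upper gradient $g\in X$, and let $w_\sigma$ and $E_\sigma$
be given by Lemma~\ref{lem:lip}. Then $|u-w_\sigma|\le(|u|+\sigma)\chi_{E_\sigma}$
a.e. Enlarge $E_\sigma$ by a null set to a Borel set outside which $w_\sigma=u$,
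apply Lemma~\ref{lem:ug}, and let $\eps\to0$. Since $\sigma<|u|$ on
$E_\sigma\setminus\{M_pg>\sigma\}$, we obtain
\begin{equation}
\label{eq:error}
  \|u-w_\sigma\|_\NX\lesssim\|(|u|+g+\sigma)\chi_{E_\sigma}\|_X
  \lesssim\|(|u|+g)\chi_{E_\sigma}\|_X+\|\sigma\chi_{\{M_pg>\sigma\}}\|_X.
\end{equation}
By \eqref{eq:weak}, the last term tends to zero along a sequence
$\sigma_k\nearrow\infty$. In particular, $\|\chi_{\{M_pg=\infty\}}\|_X=0$. The sets
$E_{\sigma_k}$ thus decrease to the null set
$\{|u|=\infty\}\cup\{M_pg=\infty\}$, and the other term tends to zero by absolute
continuity. Hence $\|u-w_{\sigma_k}\|_\NX\to0$, and
$w_{\sigma_k}=u-(u-w_{\sigma_k})\in\NX$ for large $k$.
\end{proof}

The two complements to the theorem given in \cite{Mal} follow as well.

\begin{rem}
Suppose that $\mu$ is non-atomic, $X$ is quasi-Banach, and for some $q>0$ every
member of $X$ is $q$-integrable on sets of finite measure. Then
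$\mu(\{u\ne w_{\sigma_k}\})\le\mu(E_{\sigma_k})\to0$. Indeed,
$\|\sigma_k\chi_{E_{\sigma_k}}\|_X\to0$ by the proof above. If the claim failed,
we could pass to a subsequence with $\mu(E_{\sigma_k})\ge\delta>0$,
$\sigma_k^q\ge4^k$ and $\|\sigma_k\chi_{E_{\sigma_k}}\|_X\le(2c_X)^{-k}$. Choose
$F_k\subset E_{\sigma_k}$ with $\mu(F_k)=2^{-k}\delta$. Then
$h=\sum_k\sigma_k\chi_{F_k}\in X$ vanishes outside a set of measure at most
$\delta$, while $\int h^q\,d\mu\ge2^k\delta$ for every $k$. This is a
contradiction.
\end{rem}

\begin{rem}
Suppose that $u\in\NX$ has a Haj\l asz gradient $h$, i.e.,
$|u(x)-u(y)|\le\dd(x,y)(h(x)+h(y))$ outside a null set, and that
$\|\sigma\chi_{\{h>\sigma\}}\|_X\to0$. Then $u$ is $2\sigma$-Lipschitz on
$\{h\le\sigma\}$ minus that null set, so only the last formula in the proof of
Lemma~\ref{lem:lip} is needed. With $h$ in place of $M_pg$, estimate
\eqref{eq:error} gives the approximation in \cite[Theorem~4.2]{Mal}, without
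doubling or a Poincar\'e inequality.
\end{rem}

\section{The weak type estimate in rearrangement-invariant spaces}
\label{sec:ri}

From now on, $\mu$ is non-atomic and $X$ is an \emph{r.i.\ space}, i.e., a Banach
function space in the sense of \cite{BenSha} in which $\|f\|_X$ depends only on
the decreasing rearrangement $f^*$. Its \emph{fundamental function} is defined by
$\phi(\mu(E))=\|\chi_E\|_X$ and is continued as a constant beyond $\mu(\Pcal)$. By
\cite[Corollary~II.5.3 and Proposition~II.5.9]{BenSha}, $\phi$ is positive and
non-decreasing on $(0,\infty)$, the quotient $\phi(t)/t$ is non-increasing, and
\begin{equation}
\label{eq:basic}
  \phi(t)f^*(t)\le\phi(t)\fint_0^tf^*(s)\,ds\le\|f\|_X.
\end{equation}
We also use the weak $(1,1)$ inequality
$\mu(\{M_1f>\sigma\})\lesssim\sigma^{-1}\|f\|_{L^1}$, see
\cite[Lemma~3.12]{BjoBjo}.

\begin{pro}
\label{pro:ri}
Let $X$ be an r.i.\ space with absolutely continuous norm. Suppose that one of the
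following holds for $0<t\le\delta$, with some $\delta>0$:
\begin{itemize}
\item[(A)] $\phi(t)\gtrsim t^{1/q}$, where $p<q<\infty$;
\item[(B)] $\phi(t)^p\fint_0^tf^*(s)^p\,ds\lesssim\|f\|_X^p$ for all $f\in X$.
\end{itemize}
Then \eqref{eq:weak} holds for every $g\in X$.
\end{pro}

\begin{proof}
We may assume that $g\ge0$ and that $g$ is not essentially bounded. Put
\[
  g_\sigma=g\chi_{\{g>\sigma\}},\qquad m(\sigma)=\mu(\{g>\sigma\}),\qquad
  \tau(\sigma)=\sigma^{-p}\int_\Pcal g_\sigma^p\,d\mu\ge m(\sigma)>0.
\]
By absolute continuity, $\|\sigma\chi_{\{g>\sigma\}}\|_X\le\|g_\sigma\|_X\to0$ as
$\sigma\to\infty$. Hence $m(\sigma)\to0$, and
$\sigma\phi(m(\sigma))\le\|g_\sigma\|_X$ for large $\sigma$. Since
$M_pg\le\sigma+M_pg_\sigma$, the weak $(1,1)$ inequality for $g_\sigma^p$ gives
$\mu(\{M_pg>2\sigma\})\lesssim\tau(\sigma)$. As $\phi(Ct)\le C\phi(t)$ for
$C\ge1$, it suffices to find arbitrarily large $\sigma$ with
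$\tau(\sigma)<\infty$ and
\begin{equation}
\label{eq:level}
  \sigma\phi(\tau(\sigma))\lesssim\|g_\sigma\|_X.
\end{equation}

Assume (A). Then $s^qm(s)\lesssim(s\phi(m(s)))^q\le\|g\|_X^q$ for large $s$. Given
a large $\sigma_0$, choose $\sigma\ge\sigma_0$ at which $s^qm(s)$ is at least half
of its supremum over $[\sigma_0,\infty)$. Then $m(s)\le2(\sigma/s)^qm(\sigma)$ for
$s\ge\sigma$, whence
\[
  \tau(\sigma)=m(\sigma)+\frac p{\sigma^p}\int_\sigma^\infty s^{p-1}m(s)\,ds
  \le\Bigl(1+\frac{2p}{q-p}\Bigr)m(\sigma).
\]
Thus $\sigma\phi(\tau(\sigma))\lesssim\sigma\phi(m(\sigma))\le\|g_\sigma\|_X$.

Assume (B). Once $m(\sigma)\le\delta$, condition (B) with $t=\delta$ gives
$\tau(\sigma)\lesssim\sigma^{-p}\|g\|_X^p$. So $\tau(\sigma)\le\delta$ for all
large $\sigma$. Since $g_\sigma^*$ vanishes beyond $m(\sigma)\le\tau(\sigma)$, the
mean of $(g_\sigma^*)^p$ over $(0,\tau(\sigma))$ equals $\sigma^p$. Hence
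\eqref{eq:level} is just (B) with $f=g_\sigma$ and $t=\tau(\sigma)$.
\end{proof}

\section{Concrete sufficient conditions}
\label{sec:concrete}

The last case of the next theorem uses, as does \cite{Mal}, the theorem of Keith
and Zhong~\cite{KeiZho}: a complete doubling $p$-Poincar\'e space with $p>1$ is an
$r$-Poincar\'e space for some $r\in[1,p)$. It is used nowhere else.

\begin{thm}
\label{thm:ri}
Let $\Pcal$ be a $p$-Poincar\'e space and $X$ an r.i.\ space with absolutely
continuous norm. Then Lipschitz functions are dense in $\NX$ in each of the
following cases:
\begin{itemize}
\item[(i)] $X$ satisfies \textup{(A)} or \textup{(B)};
\item[(ii)] $p=1$;
\item[(iii)] $\Pcal$ is complete, and $\phi(t)\gtrsim t^{1/q}$ near zero for each
$q\in[1,p)$.
\end{itemize}
\end{thm}

\begin{proof}
Case (i) follows from Theorem~\ref{thm:main} and Proposition~\ref{pro:ri}. If
$p=1$, then (B) holds by \eqref{eq:basic}. In case (iii) with $p>1$, the space
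$\Pcal$ is $r$-Poincar\'e for some $r<p$, and (A) holds with $r$ in place of $p$.
\end{proof}

Case (ii) is \cite[Theorem~7.4]{Mal}. To compare with the other r.i.\ theorems
there, we write $X\emb Y_\fm$ if $\|f\chi_E\|_Y\le c_E\|f\|_X$ whenever
$\mu(E)<\infty$. The upper Zippin index is
\[
  \overline\beta_X=\inf_{s>1}\frac1{\log s}\log\sup_{t>0}\frac{\phi(st)}{\phi(t)}.
\]
About the upper Boyd index $\overline\alpha_X$ we need only that
$\overline\beta_X\le\overline\alpha_X$. This holds because $\overline\alpha_X$ is
given by the same formula with the supremum taken over the dilations of all
functions, and not only of characteristic ones. Conditions (a)--(i) below are
those of \cite[Theorem~7.6]{Mal}, condition (j) is that of
\cite[Theorem~7.3]{Mal}, and the last assertion is \cite[Theorem~7.7]{Mal}.

\begin{cor}
\label{cor:list}
Let $\Pcal$ be a $p$-Poincar\'e space and $X$ an r.i.\ space with absolutely
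continuous norm. Each of the following implies that Lipschitz functions are dense
in $\NX$:
\begin{enumerate}
\item the inequality in \textup{(B)} holds for $0<t<1$;
\item $X\emb Y_\fm$, where $\|f\|_Y^p=\int_0^\infty(f^*\psi)^p\,ds/s$, with
$\psi(s)=\sup_{s\le t\le1}(s/t)^{1/p}\phi(t)$ for $s\le1$ and $\psi=\phi$
elsewhere;
\item $L^{p,1}\emb X_\fm$ and $X\emb L^p_\fm$;
\item $\phi(t)^p\fint_0^t\phi(s)^{-p}\,ds$ is bounded near zero;
\item $\phi^q$ is concave near zero for some $q>p$;
\item $\phi(t)^q/t$ is non-increasing near zero for some $q>p$;
\item $s\mapsto\sup_{0<t<1}\phi(t)/\phi(st)$ belongs to $L^p(0,1)$;
\item $\overline\beta_X<1/p$;
\item $\overline\alpha_X<1/p$;
\item $\sup_{t>0}\phi(t)(\chi_EM_pf)^*(t)\le c_E\|f\|_X$ whenever $f\in X$ and
$\mu(E)<\infty$.
\end{enumerate}
If $\Pcal$ is complete, then $q=p$ is allowed in \textup{(e)} and \textup{(f)},
and equality is allowed in \textup{(h)} and \textup{(i)}.
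\end{cor}

\begin{proof}
Clearly (e) implies (f), which gives $\phi(t)\gtrsim t^{1/q}$ near zero. If
$\overline\beta_X<1/q$, then there is $s>1$ with $\phi(st)\le s^{1/q}\phi(t)$ for
all $t$, and iteration gives the same bound. Thus (e), (f), (h) and (i) imply (A),
and their borderline versions imply the bound in Theorem~\ref{thm:ri}\,(iii).

The other conditions imply (B). This is trivial for (a). For (d), use
$f^*\le\|f\|_X/\phi$. Condition (g) implies (d), since the expression in (d)
equals $\int_0^1(\phi(t)/\phi(st))^p\,ds$.

For the rest, fix a ball $B_0$ and $0<\delta<\min\{1,\mu(B_0)\}$. Let $f\in X$ and
$0<t\le\delta$. Halving the radius of $B_0$ repeatedly, we find a ball
$B\subset B_0$ with $t\le\mu(B)\le\cdbl t$. By \cite[Corollary~II.7.8]{BenSha},
there is a function $h$ vanishing outside $B$ with $h^*=f^*\chi_{[0,t)}$. Then
$\|h\|_X\le\|f\|_X$, and we apply the hypotheses to $h$ with $E=B_0$. Under (b),
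the inequality $\phi(t)^p/t\le\psi(s)^p/s$ for $s\le t$ bounds the left-hand side
of (B) by $\|h\|_Y^p\lesssim\|f\|_X^p$. Under (c), we have
$\phi(t)\lesssim t^{1/p}$, which bounds it by a multiple of
$\|h\|_{L^p}^p\lesssim\|f\|_X^p$. Under (j), note that
$(M_ph)^p\ge\cdbl^{-1}\fint_0^t(f^*)^p$ on $B$. Evaluating the supremum at $t/2$
and using $\phi(t)\le2\phi(t/2)$ gives (B).
\end{proof}

In particular, Lipschitz functions are dense in $N^1L^{p,q}$ over a complete
$p$-Poincar\'e space when $1<p<\infty$ and $1\le q<\infty$, since then
$\phi(t)$ is comparable to $t^{1/p}$. This includes the case $q>p$, which was left
open in \cite{CosMir} and settled in \cite{Mal}.

Finally, we show that (A) covers spaces for which the limit required in
\cite[Theorem~4.6]{Mal} does not exist.

\begin{exa}
Let $1<p<q<\infty$ and $t_k=2^{-4^k}$. The function
\[
  \phi(t)=t^{1/q}+\sum_{k=1}^\infty t_k^{1/(2q)}\min\{1,t/t_k\}
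\]
is concave and unbounded, and $\phi(t)\to0$ as $t\to0$. Let $X$ be the Lorentz
space over $\Rbb^n$ with norm $\|f\|_X=\int_0^\infty\phi(\mu(\{|f|>s\}))\,ds$,
where $\mu$ is Lebesgue measure. This norm is absolutely continuous by dominated
convergence. The fundamental function is $\phi$, so (A) holds.

Fix $N\ge1$. In $\phi(t_k/N)$, the $k$th summand equals $t_k^{1/(2q)}/N$, and all
the other terms add up to $O(t_k^{1/q}+t_k^{3/4})=o(t_k^{1/(2q)})$. Hence
$\phi(t_k/N)/\phi(t_k)\to1/N$ as $k\to\infty$. Define $N_j$ by
$N_j^{1-1/p}=4^j$, and choose $s_j$ among the numbers $t_k$ so small that
\[
  \phi(s_j/N_j)\le\frac{2\phi(s_j)}{N_j}\qquad\text{and}\qquad
  \sigma_j:=\frac{2^{-j-1}N_j^{-1/p}}{\phi(s_j/N_j)}\ge j.
\]
Let $B_j$ be a ball of measure $s_j/N_j$, and put
$g=\sum_j2^{-j}\chi_{B_j}/\|\chi_{B_j}\|_X\in X$. On the ball of measure $s_j$
concentric with $B_j$, we have $M_pg\ge2\sigma_j$. Therefore
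\[
  \|\sigma_j\chi_{\{M_pg>\sigma_j\}}\|_X\ge\sigma_j\phi(s_j)\ge2^{j-2}\to\infty,
\]
although \eqref{eq:weak} holds by Proposition~\ref{pro:ri}.
\end{exa}

\end{document}
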